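\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{block}[theorem]{}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\lto}{\longrightarrow}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Alt}{\mathfrak{A}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[The $n$-gonal construction with arbitrary ramification]
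{Prym-Tyurin Varieties of the $n$-gonal Construction with Arbitrary Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prym varieties, Prym-Tyurin varieties, $n$-gonal construction, polarization type}
\subjclass[2020]{Primary 14H40; Secondary 14H30, 14K02}

\begin{abstract}
The $n$-gonal construction attaches to a tower of curves $C\to C'\to Y$, of degrees $2$ and $n$, a Prym-Tyurin variety $P(X,\delta)$ isogenous to the Prym variety $P(C,C')$. We describe it, with its polarization, without assumptions on the ramification. If the monodromy group of $C'\to Y$ contains the alternating group, we obtain the polarization type for every $n$ and every $Y$. For $Y=\PP^1$ and any monodromy group we give an exact sequence for the kernel of the canonical isogeny $\hat P(C,C')\to P(X,\delta)$. The duality conjectured by Kanev and Lange for simple ramification is a special case. In general every finite Abelian $2$-group occurs as this kernel, and the ramification does not determine the polarization type.
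\end{abstract}

\maketitle

\section*{Introduction}

Consider a tower $p:C\overset{\pi}{\lto}C'\overset{g}{\lto}Y$ of smooth, irreducible, complex projective curves, where $\deg\pi=2$ and $\deg g=n\geq2$. Its monodromy group $G$ is a subgroup of the group $W(B_n)$ of signed permutation matrices. The action of $G$ on $\Sigma=\{\pm1\}^n\subset\ZZ^n$, which is twice the orbit of the spinor weight, defines a covering $f:X\to Y$ of degree $2^n$, with $X$ smooth and possibly reducible. This is Donagi's $n$-gonal construction \cite{D}. Kanev's correspondence \cite{K} gives an endomorphism $\delta$ of $JX$ and a Prym-Tyurin variety
\[
P=P(X,\delta)=(1-\delta)\Ker(\Nm_f)^0,
\]
which is isogenous to the Prym variety $P'=P(C,C')$. When $Y=\PP$, Kanev and Lange constructed a canonical isogeny $\mu:\hat P'\to P$ from the dual of $P'$ (\cite{KL}, Theorem~1). Two problems arise: to find the kernel of $\mu$, and to find, for any $Y$, the type of the polarization $\Theta_{JX}|_P$.

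Most earlier results concern simple ramification, that is, the case in which all local monodromies are reflections. Kanev and Lange conjectured that $\mu$ is then an isomorphism. For $n=2$ this is a theorem of Pantazis \cite{Pa}. It is proved in \cite{KL} for $n=3$ and, using \cite{K}, for \'etale $\pi$. Theorem~2 of \cite{KL} gives the polarization type for $n=3$, simple ramification and any $Y$. Lange and Pauly \cite{LP} found the type for several families of \'etale coverings, among them those with group $W(D_n)$, $n$ odd. Other kinds of fibers have been studied in low degree: by Donagi \cite{D} for $n\leq4$, by Recillas and Rodr\'{\i}guez \cite{RR} for fourfold coverings, and by Lange and Ortega \cite{LO} for $n=3$ and two branch points of $\pi$, possibly in one fiber of $g$.

Here $n$, $Y$ and the ramification are arbitrary. Let $B\subset C'$ be the branch locus of $\pi$ and put $B_y=B\cap g^{-1}(y)$. Let $S=g(B)$ and let $S_1\subset S$ consist of the points with $|B_y|$ odd. We write
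\[
r=|B|,\qquad s=|S|,\qquad t=|S_1|,\qquad
m=\sum_{y\in S}\Big\lfloor\frac{|B_y|-1}{2}\Big\rfloor=\frac{r+t}{2}-s .
\]
Let $L\subset\ZZ^n$ be the lattice spanned by $\Sigma$. An element $w\in G$ and a vector $v\in L$ with $wv=v$ define a class $w\otimes v$ in the finite group $H_1(G,L)$. Put
\[
Q=H_1(G,L)\big/\big\langle\, w\otimes v\ \big|\ v\in\Sigma\ \text{ or $w$ is a local monodromy of $p$}\,\big\rangle .
\]
This group depends only on $G\subset W(B_n)$ and on which conjugacy classes of $G$ occur as local monodromies. In Section~\ref{s2} we construct a polarized Abelian variety $P_0$, the quotient of $P'$ by an explicit group of $2$-torsion points, and we calculate its type. Some statements become simpler under the following condition, which always holds if $Y=\PP$:
\begin{equation}\tag{$*$}\label{star}
\text{$p$ does not factor through a connected \'etale double covering of $Y$.}
\end{equation}

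\begin{thm1}
For every tower $p$ there is an isogeny $P_0\to P$ which pulls $\Theta_{JX}|_P$ back to the polarization of $P_0$. Its kernel is dual to $Q/Q'$, where $Q'$ is a subquotient of $\Ker(p^*:JY[2]\to JC[2])$. In particular $Q'=0$ under \eqref{star}. If $Y=\PP$, there is an exact sequence
\[
0\lto(\ZZ/2)^{\kappa}\lto\Ker\mu\lto\operatorname{Hom}(Q,\QQ/\ZZ)\lto0,
\]
where $\kappa=r-s-1$ if $r>0$ and $t=0$, and $\kappa=r-s$ otherwise.
\end{thm1}

The subgroup $W(D_n)\subset W(B_n)$ defines a double covering $\tilde Y\to Y$ branched in $S_1$. It may be disconnected, and then $P(\tilde Y,Y)$ is the antidiagonal of $J\tilde Y=JY\times JY$, of type $(2,\dots,2)$. We call $p$ \emph{exceptional} if $n$ is odd and the normalization of $C\times_Y\tilde Y$ is a connected \'etale double covering of $C$.

\begin{thm2}
Suppose that one of the following holds:
\begin{itemize}
\item[(A)] the monodromy group of $g$ contains the alternating group $\Alt_n$;
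\item[(B)] some fiber of $g$ consists of $n$ distinct points, exactly one of which is in $B$.
\end{itemize}
Then $Q\cong\ZZ/2$ if $p$ is exceptional. Otherwise $Q=0$ and $P\cong P_0$. If $n$ is odd or \eqref{star} holds, all entries of the type of $\Theta_{JX}|_P$ equal $2^{n-2}$, except for the following ones.
\begin{itemize}
\item[(i)] For even $n$ there are $\dim J\tilde Y$ entries $2^{n-1}$. For odd $n$ there are the entries of the type of $\Theta_{J\tilde Y}|_{P(\tilde Y,Y)}$, each multiplied by $2^{n-1}$.
\item[(ii)] If $p$ is not exceptional, or if $t=0$, there are $m$ entries $2^{n-3}$.
\item[(iii)] Let $p$ be exceptional and $t>0$. If $g$ has odd ramification index at every point of $B\cap g^{-1}(S_1)$, there are $m+1$ entries $2^{n-3}$. If not, there are $m-1$ entries $2^{n-3}$ and one entry $2^{n-4}$.
\end{itemize}
In the remaining case, where $n$ is even and \eqref{star} fails, the type is given by Proposition~\ref{type0}.
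\end{thm2}

Condition (A) says nothing about $\pi$, and it is automatic for $n\leq3$. Thus Theorem~2 of \cite{KL} is extended to all towers with $n=3$.

\begin{cor}
Let $Y=\PP$ and assume {\rm(A)} or {\rm(B)}. Then $\mu$ is an isomorphism if and only if $p$ is not exceptional and either $g$ is injective on $B$ or $|B|=2$.
\end{cor}

A simply ramified tower over $\PP$ satisfies (A), is not exceptional and has $g|_B$ injective. So the Corollary contains the conjecture of \cite{KL}.

One would like a formula as in Theorem~2 with no hypothesis on the monodromy. The last result shows that there is none, and that the term $Q$ in Theorem~1 can be any finite Abelian $2$-group.

\begin{thm3}
Let $a_1\geq\dots\geq a_k\geq2$ be powers of $2$. There is a tower over $\PP$ with \'etale $\pi$ such that $\Ker\mu\cong\bigoplus_i\ZZ/a_i$ and $\Theta_{JX}|_P$ has type
\[
(2^{n-2}/a_1,\dots,2^{n-2}/a_k,\,2^{n-2},\dots,2^{n-2}).
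\]
One can arrange that $n$, the branch points and the conjugacy classes in $W(B_n)$ of the local monodromies depend only on the product $a_1\cdots a_k$.
\end{thm3}

We describe the lattices of $P$ and $P'$ by local systems on $Y$, as Donagi and Pantev do for cameral Prym varieties (\cite{DP}, Section~6). For a full Weyl group, the dual of $H_1(G,L)$ is one of the groups calculated in \cite{HMS}; we do not use that calculation.

The paper is organized as follows. Section~\ref{s1} reduces both problems to the study of one lattice $\Gamma$. In Section~\ref{s2} we calculate a larger lattice $\Gamma_0$, which defines $P_0$. In Section~\ref{s3} we compare the two lattices and prove Theorem~1. Section~\ref{s4} contains the proofs of Theorem~2 and the Corollary, and Section~\ref{s5} that of Theorem~3.

\begin{notation}
The type of a lattice $\Gamma$ with a nondegenerate alternating form $E$ is the list of elementary divisors of $E$, one for each plane of a symplectic basis. The dual lattice with respect to $E$ is $\Gamma^*\subset\Gamma_{\RR}$. On a compact curve we identify $H_1$ and $H^1$ by Poincar\'e duality, so that transfer corresponds to pull-back. The ring of $2$-adic integers is $\ZZ_2$.
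\end{notation}

\section{Prym-Tyurin varieties and local systems}\label{s1}

\begin{block}\label{signed}
Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$ and $(\;|\;)$ the standard scalar product. Let $\epsilon:W(B_n)\to\FF$ be the parity of the number of sign changes. Its kernel is $W(D_n)$. For a subgroup $K\subset W(B_n)$ we put $K^+=K\cap W(D_n)$.

Let $w\in W(B_n)$. A cycle of length $k$ through $i$ of the underlying permutation is \emph{positive} if $w^ke_i=e_i$ and \emph{negative} if $w^ke_i=-e_i$. Then $\epsilon(w)$ is the parity of the number of negative cycles. The vectors $e_i+we_i+\dots+w^{k-1}e_i$, one for each positive cycle, form a basis of $(\ZZ^n)^w$. We call $w$ \emph{balanced} if it fixes an element of $\Sigma$, or equivalently if it has no negative cycle. Permutation matrices and elements of odd order are balanced. The lattice $L$ consists of the vectors whose coordinates all have the same parity. Hence $L^w=2(\ZZ^n)^w$ if $w$ is not balanced.

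Let $\mathfrak D\subset Y$ be a nonempty finite set containing the branch locus of $p$. Put $U=Y\setminus\mathfrak D$ and $\Pi=\pi_1(U)$. We identify the fiber of $p$ over the base point with $\{\pm e_i\}$, so that the monodromy is a surjection $\Pi\to G$ and $G$ is transitive on $\{\pm e_i\}$. For $y\in\mathfrak D$ let $\gamma_y\in\Pi$ be a loop around $y$ and $w_y\in G$ its image. The cycles of $w_y$ correspond to the points of $g^{-1}(y)$. Their lengths are the ramification indices of $g$, and the negative cycles correspond to $B_y$.
\end{block}

\begin{block}
Let $N$ be a $G$-module, viewed as a local system on $U$, so that $H_1(U,N)=H_1(\Pi,N)$. If $\gamma\in\Pi$ fixes $v\in N$, the loop $\gamma$ with coefficient $v$ defines a class $\gamma\otimes v$. We use the same notation in the homology of other groups. Put
\[
\cH(N)=H_1(U,N)/\langle\gamma_y\otimes v\mid y\in\mathfrak D,\ v\in N^{w_y}\rangle .
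\]
This is functorial in $N$. By Shapiro's lemma, the first homology of a permutation module $\ZZ[\Omega]$ is generated by the classes $\gamma\otimes[\omega]$ with $\gamma\omega=\omega$, and $\cH(\ZZ[\Omega])$ is the first homology of the smooth projective curve defined by $\Omega$. Thus, with $M=\ZZ[\Sigma]$,
\[
\cH(M)=H_1(X,\ZZ),\qquad\cH(\ZZ[\{\pm e_i\}])=H_1(C,\ZZ).
\]
Let $j:L\to\ZZ^n$ be the inclusion and $\iota:\ZZ^n\to L$ multiplication by $2$. Both $j\iota$ and $\iota j$ equal $2$, and $L/\iota\ZZ^n=\FF$.
\end{block}

\begin{lem}\label{basic}
Let $K$ be a group acting on $\ZZ^n$ through $W(B_n)$, transitively on $\{\pm e_i\}$. Then $H_1(K,\ZZ^n)$ is generated by the classes $h\otimes e_1$ with $he_1=e_1$, and the following sequence is exact:
\[
H_1(K,\ZZ^n)\overset{\iota}{\lto}H_1(K,L)\lto H_1(K,\FF)\overset{\epsilon}{\lto}\FF .
\]
\end{lem}

\begin{proof}
The kernel of $\ZZ[\{\pm e_i\}]\to\ZZ^n$ has the basis $[e_i]+[-e_i]$. On $H_0$ its inclusion induces the injective map $2:\ZZ\to\ZZ$. So $H_1(K,\ZZ[\{\pm e_i\}])\to H_1(K,\ZZ^n)$ is surjective, which proves the first assertion. The sum of the coordinates identifies $H_0(K,\ZZ^n)$ with $\FF$. The connecting map of $0\to\ZZ^n\to L\to\FF\to0$ sends $w\in K$ to the class of $(w\sigma-\sigma)/2$, where $\sigma\in\Sigma$. This class is $\epsilon(w)$.
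\end{proof}

\begin{block}\label{Lambda}
Let $\chi\in H^1(C'\setminus B,\FF)$ be the class of $\pi$, and $\ZZ_\chi$ the local system of rank one with monodromy $(-1)^\chi$. On $U$ the local system $\ZZ^n$ is $g_*\ZZ_\chi$. The description of $(\ZZ^n)^{w_y}$ in \S\ref{signed} gives
\[
\cH(\ZZ^n)=H_1(C'\setminus B,\ZZ_\chi).
\]
If $r>0$ this group is free, since the curve is open. If $r=0$ it equals $H^1(C',\ZZ_\chi)$, whose torsion subgroup is $H^0(C',\ZZ_\chi\otimes\QQ/\ZZ)=\ZZ/2$.

Let $\Lambda$ be $\cH(\ZZ^n)$ modulo torsion, with the intersection form $E$ defined by $(\;|\;)$. By Lemma~\ref{basic} the map $H_1(C,\ZZ)\to\Lambda$ is surjective. The maps $M\to L\to\ZZ^n$, $[\sigma]\mapsto\sigma$, define sublattices
\[
\Gamma=\operatorname{Im}(\cH(M)\to\Lambda)\ \subset\ \Gamma_0=\operatorname{Im}(\cH(L)\to\Lambda)\ \subset\ \Lambda .
\]
We disregard the conventional sign between Riemann forms and intersection forms.
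\end{block}

\begin{pro}\label{lattices}
The index $[\Lambda:\Gamma]$ is a power of $2$. One has $P'=\Lambda_\RR/\Lambda^*$ with Riemann form $2E$, and $P=\Lambda_\RR/\Gamma^*$ with Riemann form $2^nE$. In particular, if $\Gamma$ has type $(c_i)$, the entries of the type of $P$ are the numbers $2^n/c_i$. If $Y=\PP$, then $\Ker\mu$ is dual to $2\Lambda^*/\Gamma$.
\end{pro}

\begin{proof}
Let $\Omega$ be $\{\pm e_i\}$ or $\Sigma$, and let $\phi:\ZZ[\Omega]\to\ZZ^n$ be the natural map. Its transpose is ${}^t\phi(v)=\sum_\omega(v|\omega)[\omega]$, and $\phi\,{}^t\phi=q$, where $q=2$ or $q=2^n$ respectively. Hence $2^n\Lambda\subset\Gamma$.

In the first case ${}^t\phi(\Lambda_\RR)$ is the anti-invariant part of $H_1(C,\RR)$, which is the tangent space of $P'$. In the second case, the correspondence inducing $1-\delta$ has matrix $1-\frac n2+\frac12(\sigma|\sigma')$ (\cite{KL}, Section~2). On $\Ker(\Nm_f)^0$ it therefore acts as $\frac12\,{}^t\phi\,\phi$. The image of ${}^t\phi$ is killed by $\Nm_f$, so ${}^t\phi(\Lambda_\RR)$ is the tangent space of $P$.

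The maps induced by $\phi$ and ${}^t\phi$ are adjoint for the intersection forms, and the form on $\cH(\ZZ[\Omega])$ is unimodular. So ${}^t\phi(x)$ is integral if and only if $x$ pairs integrally with the image of $\phi$, which is $\Lambda$ or $\Gamma$ respectively. The pull-back of the intersection form by ${}^t\phi$ is $qE$. This gives the descriptions of $P'$ and $P$.

By the construction of $\mu$ (\cite{KL}, Section~4), its composition with the polarization $P'\to\hat P'$ is induced, up to sign, by the correspondence $[e]\mapsto\sum_{(\sigma|e)=1}[\sigma]$. This sends $[e_i]-[-e_i]$ to $\sum_\sigma(e_i|\sigma)[\sigma]$, so it is the identity on $\Lambda_\RR$. Since $\hat P'=\Lambda_\RR/\frac12\Lambda$, we get $\Ker\mu=\Gamma^*/\frac12\Lambda$, which is dual to $2\Lambda^*/\Gamma$.
\end{proof}

The type of $P'$ has only entries $1$ and $2$, and only entries $2$ if $r=0$ \cite{M}. Therefore the type of $\Lambda$ has only entries $1$ and $2$, and $\Lambda$ is unimodular if $r=0$.

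\section{The contribution of the ramification}\label{s2}

\begin{block}\label{mod2}
The radical of $E$ on $\Lambda/2\Lambda$ is $R=2\Lambda^*/2\Lambda$. The form $E$ induces a symplectic form on $J=\Lambda/2\Lambda^*$, and $\frac12E$ induces one on $R$. The coefficient sequence of multiplication by $2$ gives
\[
\cH(\ZZ^n)/2\cH(\ZZ^n)=\Ker\big(\chi:H_1(C'\setminus B,\FF)\to\FF\big),
\]
and $E$ reduces to the ordinary intersection form.

If $r=0$, then $R=0$ and $J=\chi^\perp/\langle\chi\rangle$. If $r>0$, then $\chi$ is nonzero on the small loop around each point of $B$. Hence $J=H_1(C',\FF)$, and $R$ is the space of subsets $I\subset B$ of even cardinality, modulo passing to the complement. Here $I$ stands for the sum of the small loops around its points.

The form on $R$ is $(I,I')\mapsto|I\cap I'|\bmod2$. To see this, place the points $b_1,\dots,b_r$ of $B$ along an arc. A loop enclosing $b_i$ and $b_{i+1}$ carries a generating section of $\ZZ_\chi$, so it gives a class $x_i\in\Lambda$ lifting $\{b_i,b_{i+1}\}$. Nonconsecutive loops are disjoint. Consecutive loops meet in two points with opposite signs, and the lens between them contains one point of $B$, which changes the sign once more. So $E(x_i,x_{i+1})=\pm2$, as required.
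\end{block}

\begin{block}\label{tau}
Let $\cK=\Ker(\epsilon:H_1(Y\setminus S,\FF)\to\FF)$. The transfer $g^*:H_1(Y\setminus S,\FF)\to H_1(C'\setminus B,\FF)$ satisfies $\chi\circ g^*=\epsilon$. So it induces a map
\[
\tau:\cK\lto\Lambda/2\Lambda,
\]
whose image we denote by $A$. For $x\in\cK$ let $\bar x$ be its image in $H_1(Y,\FF)$. The kernel of $\pi^*$ on $H_1(C',\FF)$ is $0$ if $r>0$ and $\langle\chi\rangle$ if $r=0$. Therefore
\begin{equation}\label{e1}
\tau(x)\in R\iff p^*\bar x=0 .
\end{equation}
The elements with $\bar x=0$ are the subsets $I\subset S$ with $|I\cap S_1|$ even, modulo passing to the complement. For these $\tau(I)=\bigcup_{y\in I}B_y$. In particular
\begin{equation}\label{e2}
\bar x=0\ \text{ and }\ \tau(x)=0\ \Longrightarrow\ x=0 .
\end{equation}
Note that \eqref{star} means that $p^*$ is injective on $H_1(Y,\FF)=JY[2]$.
\end{block}

\begin{lem}\label{Gamma0}
There is an exact sequence $\cH(\ZZ^n)\overset{\iota}{\to}\cH(L)\to\cK\to0$, and the map $\cH(L)\to\Lambda/2\Lambda$ is the composition of $\cH(L)\to\cK$ with $\tau$. Hence $2\Lambda\subset\Gamma_0$ and $\Gamma_0/2\Lambda=A$.
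\end{lem}

\begin{proof}
Apply Lemma~\ref{basic} to $\Pi$. The map $L^{w_y}\to\FF$ is nonzero exactly when $w_y$ is balanced, that is, when $y\notin S$. So the relations defining $\cH(L)$ map onto the kernel of $H_1(U,\FF)\to H_1(Y\setminus S,\FF)$. This gives the sequence. The reduction $L\to\ZZ^n/2\ZZ^n$ factors through the diagonal map $\FF\to\FF^n$, which induces the transfer.
\end{proof}

We define $P_0=\Lambda_\RR/\Gamma_0^*$, with Riemann form $2^nE$. By the lemma it is the quotient of $P'$ by the annihilator of $A$ in $P'[2]=\operatorname{Hom}(\Lambda,\FF)$.

Let $A_1$ be the image of $A$ in $J$ and let $A_2=A\cap R$. Restrict the symplectic forms of $J$ and $R$ to $A_1$ and $A_2$ respectively. Let $2\rho_i$ be the rank of the form on $A_i$, and $\nu_i$ the dimension of its radical.

\begin{pro}\label{type0}
For every tower, the type of $P_0$ has $\rho_1$ entries $2^n$, has $\nu_1+\rho_2$ entries $2^{n-1}$ and has $\frac12\dim R-\rho_2-\nu_2$ entries $2^{n-3}$. The other entries equal $2^{n-2}$.
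\end{pro}

\begin{proof}
We may tensor all lattices with $\ZZ_2$. Choose a complement $J'$ of $R$ in $\Lambda/2\Lambda$ such that $A=(A\cap J')\oplus A_2$. Lifts of a basis of $J'$ span a unimodular sublattice $\Lambda_1$. Then $\Lambda=\Lambda_1\oplus\Lambda_2$ orthogonally, $\Lambda_2$ reduces to $R$, and $\frac12E$ is unimodular on $\Lambda_2$.

For $i=1,2$ choose a symplectic basis of $\Lambda_i/2\Lambda_i$ such that $A_i$ is spanned by $\rho_i$ of its pairs and by one vector from each of $\nu_i$ further pairs. Lift it to a symplectic basis of $\Lambda_i$. Then $\Lambda$ is an orthogonal sum of planes $\langle a,b\rangle$ with $E(a,b)=i\in\{1,2\}$, and $\Gamma_0$ is the orthogonal sum of corresponding planes of three kinds:
\begin{equation}\label{kinds}
\text{I: }\langle a,b\rangle,\qquad\text{II: }\langle a,2b\rangle,\qquad\text{III: }\langle2a,2b\rangle .
\end{equation}
Their types are $i$, $2i$ and $4i$. In $\Lambda_i$ there are $\rho_i$ planes of kind I and $\nu_i$ of kind II. A plane of type $c$ contributes the entry $2^n/c$ to the type of $P_0$.
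\end{proof}

\begin{lem}\label{values}
Put $\eta=1$ if $\tilde Y\to Y$ is connected and \'etale, and $\eta=0$ otherwise. If \eqref{star} holds, then $A_2$ consists of the even subsets of $B$ which are unions of sets $B_y$, and
\[
(\rho_1,\nu_1)=\begin{cases}(g(Y)-\eta,\ \eta)&n\text{ odd},\\(0,\ 2g(Y)-\eta)&n\text{ even},\end{cases}
\qquad
(\rho_2,\nu_2)=\begin{cases}(\frac t2-1,\ s-t)&t>0,\\(0,\ s-1)&t=0<r,\\(0,\ 0)&r=0.\end{cases}
\]
Moreover $\frac12\dim R-\rho_2-\nu_2=m$. If $n$ is odd and \eqref{star} fails, then $r=0$, $\eta=1$, $p$ factors through $\tilde Y$, and $(\rho_1,\nu_1)=(g(Y)-1,0)$.
\end{lem}

\begin{proof}
The image of $\cK$ in $H_1(Y,\FF)$ is the hyperplane $\epsilon^\perp$ if $\eta=1$, and the whole space otherwise. The transfer multiplies intersection numbers by $n$.

Assume \eqref{star}. By \eqref{e1} this image maps isomorphically onto $A_1$, which gives $(\rho_1,\nu_1)$. By \eqref{e1} and \eqref{e2}, $\tau$ identifies $A_2$ with the space of subsets $I\subset S$ with $|I\cap S_1|$ even, modulo complements. By \S\ref{mod2} its form is $|I\cap I'\cap S_1|\bmod2$. If $t>0$, the dimension is $s-2$ and the rank is $t-2$. If $t=0<r$, the dimension is $s-1$ and the form vanishes. The formula for $m$ follows, since $\dim R=r-2$ for $r>0$.

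Now let $n$ be odd and let $0\ne x\in\Ker p^*$. As $g^*$ is injective, we must have $r=0$ and $g^*x=\chi$. Then $x=g_*g^*x=g_*\chi=\epsilon$. So $\Ker p^*=\langle\epsilon\rangle$ and $A_1\cong\epsilon^\perp/\langle\epsilon\rangle$, with its nondegenerate form.
\end{proof}

\section{The group $Q$ and the dual Prym variety}\label{s3}

\begin{lem}\label{coker}
The cokernel of $\cH(M)\to\cH(L)$ is $Q$.
\end{lem}

\begin{proof}
Let $\Pi_0=\Ker(\Pi\to G)$. The sequence
\[
H_1(\Pi_0,L)\lto H_1(\Pi,L)\lto H_1(G,L)\lto0
\]
is exact. Since $\Pi_0$ acts trivially on $L$, the first group is generated by classes $\gamma\otimes\sigma$ with $\sigma\in\Sigma$. So its image lies in that of $H_1(\Pi,M)$. The cokernel in question is therefore the quotient of $H_1(G,L)$ by the images of $H_1(\Pi,M)$ and of the classes $\gamma_y\otimes v$. These are the relations which define $Q$.
\end{proof}

\begin{lem}\label{torsion}
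The kernel of $\cH(L)\to\Lambda$ is the torsion subgroup of $\cH(L)$, and it embeds in $\Ker(p^*:JY[2]\to JC[2])$.
\end{lem}

\begin{proof}
The first assertion follows from $\iota j=2$. Let $z$ be in the kernel and let $x\in\cK$ be its image. Then $\tau(x)=0$, so $p^*\bar x=0$ by \eqref{e1}. We show that $\bar x=0$ implies $z=0$. By \eqref{e2} we then have $x=0$, so $z=\iota z'$ by Lemma~\ref{Gamma0}. As $2z'=jz$, the class $z'$ is torsion. It remains to see that $\iota$ kills the torsion of $\cH(\ZZ^n)$.

By \S\ref{Lambda} we may assume $r=0$, and then this torsion has order $2$. For each $y\in\mathfrak D$ choose $\sigma_y\in\Sigma$ fixed by $w_y$, and put $u=\sum_y\gamma_y\otimes\sigma_y\in H_1(U,L)$. Its image $\sum_y\gamma_y$ in $H_1(U,\FF)$ is zero, so $u=\iota u'$ with $u'\in H_1(U,\ZZ^n)$. Then
\[
2u'=ju=\sum_{c\in g^{-1}(\mathfrak D)}\pm\,\ell_c ,
\]
where $\ell_c$ is the small loop around $c$ with a generating section of $\ZZ_\chi$. Since $H_2(C',\ZZ_\chi)=0$, the $\ell_c$ form a basis of the kernel of $H_1(U,\ZZ^n)\to\cH(\ZZ^n)$. So $2u'$ lies in this kernel and $u'$ does not. Thus $u'$ represents the nonzero torsion class. Its image $\iota u'=u$ vanishes in $\cH(L)$.
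\end{proof}

\begin{proof}[Proof of Theorem 1]
By Proposition~\ref{lattices}, the inclusion $\Gamma_0^*\subset\Gamma^*$ gives an isogeny $P_0\to P$ compatible with the Riemann forms. Its kernel is dual to $\Gamma_0/\Gamma$. By the two lemmas,
\begin{equation}\label{QQ}
\Gamma_0/\Gamma\cong Q/Q',
\end{equation}
where $Q'$ is the image of the torsion of $\cH(L)$, a subquotient of $\Ker p^*$.

Let $Y=\PP$. Then $Q'=0$ and $A=A_2\subset R$, so $\Gamma_0\subset2\Lambda^*$. We obtain an exact sequence
\[
0\lto Q\lto2\Lambda^*/\Gamma\lto R/A_2\lto0 .
\]
By Lemma~\ref{values}, $\dim R/A_2=\kappa$. Now dualize and apply Proposition~\ref{lattices}.
\end{proof}

\section{Coverings with large monodromy group}\label{s4}

Let $H\subset G$ be the stabilizer of $e_1$, and let $s_i\in W(B_n)$ be the change of sign of the $i$-th coordinate. The image of $G$ in $S_n$ is the monodromy group of $g$. In terms of $G$, the tower is exceptional if and only if
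\begin{equation}\label{exc}
\begin{gathered}
\text{$n$ is odd,\quad $H\neq H^+$,\quad and}\\
\text{for every $y\in S_1$ all positive cycles of $w_y$ have even length.}
\end{gathered}
\end{equation}
The condition $H\neq H^+$ means that $G\ne G^+$ and that $G^+$ is transitive on $\{\pm e_i\}$.

\begin{lem}\label{gen}
Let $K\subset W(B_n)$ be a subgroup and let $Q(K)$ be the cokernel of $H_1(K,M)\to H_1(K,L)$.
\begin{itemize}
\item[(i)] If $h\in K$ is balanced and fixes $e_1$, then $h\otimes2e_1$ vanishes in $Q(K)$.
\item[(ii)] If $K$ is transitive on $\{\pm e_i\}$ and $K^+$ is generated by balanced elements, then $Q(K)$ is generated by the classes $h\otimes2e_1$ with $he_1=e_1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The element $h$ fixes some $\sigma\in\Sigma$ with first coordinate $1$, and also $\sigma'=\sigma-2e_1\in\Sigma$. So $h\otimes2e_1=h\otimes\sigma-h\otimes\sigma'$.

(ii) The images of the classes $w\otimes\sigma$ span $\Ker\epsilon\subset H_1(K,\FF)$. Now apply Lemma~\ref{basic}.
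\end{proof}

\begin{lem}\label{groups}
Assume {\rm(A)} and $n\geq3$. Then $G^+$ is generated by balanced elements. If $n\geq4$, so is $H^+$.
\end{lem}

\begin{proof}
Suppose first that $G$ contains a diagonal matrix other than $\pm1$. Its commutator with a lift of a suitable $3$-cycle is some $s_is_j$ with $i\neq j$. By conjugation $G$ contains all $s_is_j$. So $G^+$ is generated by these and by a group of permutation matrices containing $\Alt_n$. If $w\in G^+$ is a permutation with $w(i)=j$, then $w$ and $s_is_jw=s_iws_i$ are both balanced. This proves the claim for $G^+$. If $n\geq4$ and $i,j\neq1$, we can choose $w$ fixing $1$, which proves it for $H^+$.

Suppose now that the diagonal matrices in $G$ are among $\pm1$. Let $G_0$ be the normal subgroup of $G$ generated by the elements of odd order, which are balanced. It lies in $G^+$ and maps onto $\Alt_n$.

\emph{Case $-1\notin G_0$.} Then $G_0\cong\Alt_n$. The stabilizer of $\{\pm e_1\}$ in $G_0$ has no subgroup of index $2$, so it fixes $e_1$. After changing the signs of some $e_i$, the group $G_0$ thus consists of the even permutation matrices. The group $G$ preserves the line fixed by $G_0$, so $G\subset\{\pm1\}\times S_n$. Hence $H\subset S_n$ consists of balanced elements. The same is true of $G\cap S_n$, which has index $2$ in $G$ and equals $G^+$ for odd $n$. Let $n$ be even. Then $G$ contains $-w$ for all $w$ in some coset of $\Alt_n$. This coset contains a permutation $w$ of cycle type $(n)$ or $(2,n-2)$, and for it $-w$ is balanced.

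\emph{Case $-1\in G_0$.} Then $n$ is even and $G_0$ is the preimage of $\Alt_n$ in $G$. The stabilizer of $\{\pm e_1\}$ in $G^+$ is $\{\pm1\}\times H^+$. If $G^+=G_0$, then $H^+\cong\Alt_{n-1}$ is generated by elements of odd order, and we are done. Otherwise $G^+$ maps onto $S_n$ and $H^+$ maps isomorphically onto $S_{n-1}$. It suffices to find in each of the two groups a balanced element over an odd permutation. An element of $G^+$ over an $n$-cycle has only one cycle, which is positive because $\epsilon$ vanishes. An element $h\in H^+$ over an $(n-2)$-cycle has order $n-2$, so that cycle is positive. As $he_1=e_1$ and $\epsilon(h)=0$, its two other cycles are positive too.
\end{proof}

\begin{pro}\label{Qvalue}
Assume {\rm(A)} or {\rm(B)}. If $p$ is not exceptional, then $Q=0$. If $p$ is exceptional, there is an isomorphism $Q\cong\FF$ which sends $h\otimes2e_1$ to $\epsilon(h)$ for all $h\in H$.
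\end{pro}

\begin{proof}
Assume (B). Then some $w_y$ equals some $s_i$, so $p$ is not exceptional. All $s_j$ are conjugate to $w_y$ in $G$, so $G$ is generated by them and by a transitive group of permutations. As in the first paragraph of the preceding proof, $G^+$ is generated by balanced elements. The group $H$ is generated by permutations and by the $s_j$ with $j\ne1$. By conjugation, $s_j\otimes2e_1$ equals a class $w_y\otimes v$. So $Q=0$ by Lemma~\ref{gen}.

Assume (A). If $n=2$ and $G$ is cyclic of order $4$, then $L^G=0$ and hence $H_1(G,L)=0$. In all other cases we claim:
\begin{itemize}
\item[(a)] $G^+$ is generated by balanced elements;
\item[(b)] $h\otimes2e_1$ vanishes in $Q(G^+)$ for every $h\in H^+$.
\end{itemize}
For $n=2$ one has $G^+=W(D_2)$ and $H^+=1$, so both hold. For $n\geq4$ they follow from Lemmas~\ref{groups} and~\ref{gen}(i). For $n=3$, Lemma~\ref{groups} gives (a). The four elements of $\Sigma$ with an even number of minus signs generate $L$, with the single relation that their sum is zero. This gives an exact sequence of $G^+$-modules $0\to\ZZ\to\ZZ^4\to L\to0$ with $\ZZ^4\subset M$. The map $H_0(G^+,\ZZ)\to H_0(G^+,\ZZ^4)$ is injective. So $Q(G^+)=0$, which gives (b).

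If $H=H^+$, then $p$ is not exceptional, and $Q=0$ by (a), (b) and Lemma~\ref{gen}(ii).

Let $H\neq H^+$. Then $G^+$ is transitive on $\{\pm e_i\}$, and $Q(G^+)=0$ for the same reasons. By the exact sequence
\[
H_1(G^+,L)\lto H_1(G,L)\lto H_1(G/G^+,L_{G^+})\lto0,
\]
$Q$ is the quotient of the last group by the images of its defining relations.

The group of coinvariants $L_{G^+}$ has order at most $4$, because $H_0(G^+,\ZZ^n)=\FF$. The group $W(D_n)$ acts trivially on the quotient of $L$ by $\{2v\mid\sum v_i\text{ even}\}$, which has order $4$. So this quotient is $L_{G^+}$. Its elements are the classes of $0$, $2e_1$, $\sigma$ and $s_n\sigma$, where $\sigma=(1,\dots,1)$, and $G/G^+$ interchanges the last two. For a group of order $2$, $H_1$ is the group of invariants modulo norms. As $\sigma+s_n\sigma\equiv(n-1)\,2e_1$, we get $H_1(G/G^+,L_{G^+})=0$ for even $n$, and $\FF$ for odd $n$.

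For odd $n$, a class $w\otimes v$ has nonzero image exactly when $\epsilon(w)=1$ and $v\equiv2e_1$. This never happens for $v\in\Sigma$. If $\epsilon(w)=1$, then $L^w=2(\ZZ^n)^w$. By \S\ref{signed} this contains a vector $v\equiv2e_1$ exactly when $w$ has a positive cycle of odd length. Comparison with \eqref{exc} completes the proof.
\end{proof}

For exceptional towers we have to pass to a sublattice of index $2$.

\begin{lem}\label{index2}
Let $N$ be a $\ZZ_2$-lattice with an alternating form $E$, which is an orthogonal sum of planes $N_i$ whose types $c_i$ are powers of $2$. Let $\theta:N\to\FF$ be a nonzero homomorphism, and let $c$ be the largest $c_i$ with $\theta(N_i)\neq0$. Then the type of $\Ker\theta$ is obtained from that of $N$ by replacing one entry $c$ by $2c$.
\end{lem}

\begin{proof}
For each $i$ with $\theta(N_i)\ne0$ choose a primitive $z_i\in N_i$ such that $\theta\equiv E(z_i,\cdot)/c_i\pmod2$ on $N_i$. Put $z=\sum(c/c_i)z_i$. Then $E(z,N)\subset c\ZZ_2$, and $\theta\equiv E(z,\cdot)/c$ on $N$. In one of these planes with $c_i=c$ choose $z'$ with $E(z,z')=c$. Since also $E(z',N)\subset c\ZZ_2$, there is an orthogonal splitting $N=\langle z,z'\rangle\oplus N'$. Now $\Ker\theta=\langle z,2z'\rangle\oplus N'$.
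\end{proof}

\begin{proof}[Proof of Theorem 2]
Proposition~\ref{Qvalue} gives $Q$. We have
\[
\dim J\tilde Y=2g(Y)-\eta+\max(\tfrac t2-1,0).
\]
The type of $P(\tilde Y,Y)$ has $\max(\frac t2-1,0)$ entries $1$ and $g(Y)-\eta$ entries $2$ \cite{M}.

Suppose $p$ is not exceptional. Then $P\cong P_0$ by Theorem~1, and its type is given by Proposition~\ref{type0}. If $n$ is odd and \eqref{star} holds, then $\eta=0$, since otherwise $p$ would be exceptional. With this remark, the values in Lemma~\ref{values} give (i) and (ii).

Suppose $p$ is exceptional. It does not factor through $\tilde Y$, so \eqref{star} holds by Lemma~\ref{values}. By \eqref{QQ} and Proposition~\ref{Qvalue}, $\Gamma$ is the kernel of a nonzero homomorphism $\theta:\Gamma_0\to\FF$, and $\theta(\gamma\otimes2e_1)=\epsilon(\gamma)$ whenever $\gamma e_1=e_1$. Apply Lemma~\ref{index2} to the decomposition \eqref{kinds}. We must find the entry $c\in\{1,2,4,8\}$ of $\Gamma_0$ which is doubled.

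\emph{Case $t=0$.} Here $\eta=1$. By Lemma~\ref{values} the entries of $\Gamma_0$ smaller than $4$ are $g(Y)-1$ entries $1$ and one entry $2$. The product of the coordinates defines a map of $G$-modules $\omega:M\to\ZZ_\epsilon$, where $G$ acts on $\ZZ_\epsilon=\ZZ$ by $(-1)^\epsilon$. If $\sigma,\sigma'\in\Sigma$ differ in $d$ places, then, $n$ being odd,
\[
(\sigma|\sigma')=n-2d\equiv(-1)^dn=n\,\omega(\sigma)\omega(\sigma')\pmod4 .
\]
So the pull-back of $E$ to $\cH(M)$ is congruent modulo $4$ to $n$ times the pull-back of the intersection form of $H_1(Y,\ZZ_\epsilon)$. The latter group has rank $2g(Y)-2$. Hence the image of $\Gamma\to\operatorname{Hom}(\Gamma,\ZZ/4)$ is generated by $2g(Y)-2$ elements, and $\Gamma$ has at most $g(Y)-1$ entries smaller than $4$. This forces $c=2$. The single entry $2^{n-1}$ of $P_0$ is thus replaced by $2^{n-2}$, which gives (i) and (ii).

\emph{Case $t>0$.} Define $\xi:\Lambda/2\Lambda\to\FF$ by $\xi(x)=\theta(2x)$. It vanishes on $A$, and it is nonzero because $H\neq H^+$. Here $\nu_1=0$, so all planes of $\Gamma_0$ of type at most $2$ are of kind I. If $\theta$ vanished on all the other planes, it would vanish on $2\Lambda$. Hence $c\in\{4,8\}$.

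The planes of type $8$ are the planes $\langle2a,2b\rangle$ with $a,b\in\Lambda_2$. The reductions of these vectors $a,b$, together with the radical of $A_2$, span the orthogonal complement $A_2^\perp$ in $R$. So $c=4$ if and only if $\xi(A_2^\perp)=0$.

On the generators $\gamma\otimes e_1$ of $H_1(U,\ZZ^n)$, and hence on the whole group, $\xi$ is given by reduction to $H_1(g^{-1}U,\FF)$ followed by $\epsilon\circ g_*$. Let $B'$ be the set of points of $B\cap g^{-1}(S_1)$ where $g$ has odd ramification index. It follows that $\xi(I)=|I\cap B'|\bmod2$ for $I\in R$. By \eqref{exc}, $|B'\cap B_y|$ is odd for each $y\in S_1$. As $t$ is even, $B'$ is an element of $R$, and $\xi|_R$ is the pairing with $B'$. Thus $c=4$ if and only if $B'\in A_2$. By Lemma~\ref{values} this means that $B'=B\cap g^{-1}(S_1)$. In that case one entry $2^{n-2}$ of $P_0$ is replaced by $2^{n-3}$. Otherwise one entry $2^{n-3}$ is replaced by $2^{n-4}$. This gives (i) and (iii).
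\end{proof}

\begin{proof}[Proof of the Corollary]
By Theorems~1 and~2, $\mu$ is an isomorphism if and only if $p$ is not exceptional and $\kappa=0$. If $t=0<r$, then $r\geq2s$, so $\kappa=0$ means $r=2$, $s=1$. Otherwise $\kappa=0$ means $r=s$.
\end{proof}

\begin{rem}
The entry $2^{n-4}$ does occur. Take $C'=Y=\PP$ and $g(x)=x(x^2-1)^2$, and let $C$ be the elliptic curve $y^2=x^3-x$. The local monodromies of $g$ include a $5$-cycle and a transposition, so (A) holds. One has $S=S_1=\{0,\infty\}$ and $B=g^{-1}(S)$. The covering of $C$ induced by $\tilde Y$ is given by $\sqrt x$, so the tower is exceptional. Since $g$ has ramification index $2$ at $\pm1\in B$, the elliptic curve $P$ has type $(2)$.
\end{rem}

\section{Coverings with prescribed kernel}\label{s5}

\begin{block}\label{constr}
Let $T=\bigoplus_{i=1}^k\ZZ/a_i$ be as in Theorem~3, and let $F$ be an elementary Abelian group of order $4|T|$. Put
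\[
D=T\rtimes\{\pm1\},\qquad D_1=D\times F,\qquad D_2=D_1\times\ZZ/2,
\]
where $-1$ acts on $T$ by inversion. Embed $D_2$ in $S_d$, $d=|D_2|$, by the regular representation. Let $Z\to\PP$ be the Galois closure of a connected simply branched covering of degree $d$. Its group is $S_d$ and its local monodromies are transpositions. As $D_2$ contains no transposition, it acts freely on $Z$. We consider the tower
\[
C=Z/T\overset{\pi}{\lto}C'=Z/D\lto\PP,\qquad n=[S_d:D].
\]
The covering $\pi$ is \'etale, so $\Lambda=\Lambda^*$, and $\Gamma_0=2\Lambda$ by Lemma~\ref{Gamma0}. Each nontrivial local monodromy consists of $n/2$ positive cycles of length $2$. The numbers $d$ and $n$ depend only on $|T|$, and the same curve $Z$ serves for all $T$ of a given order.

Let $C_i=Z/D_i$. The character $D_2\to\{\pm1\}$ defines compatible local systems $\ZZ_\chi$ on $C'$, $C_1$ and $C_2$. Let $\Lambda'$ be $H_1(C_1,\ZZ_\chi)$ modulo torsion, a unimodular lattice. Let $h:C'\to C_1$ be the natural \'etale covering, with group $F$.
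\end{block}

\begin{lem}\label{psi}
There is a surjection $\psi:\Lambda\to T$ which factors through $h_*:\Lambda\to\Lambda'$ and whose kernel is the image $\Lambda_Z$ of $H_1(Z,\ZZ)$.
\end{lem}

\begin{proof}
The projection $D_2\to T$ is a $1$-cocycle for the action of $D_2$ on $T$ through $\{\pm1\}$. It gives a class in $H^1(C_2,T\otimes\ZZ_\chi)$, and so a homomorphism $H_1(C_2,\ZZ_\chi)\to T$. We compose it with the push-forward maps from $C'$ and from $C_1$.

By the description in \S\ref{Lambda}, the torsion classes on $C'$ and $C_1$ are pulled back from $C_2$. Both coverings of $C_2$ have even degree, so push-forward kills these classes. We thus obtain $\psi:\Lambda\to\Lambda'\to T$. Its composition with the surjection $H_1(C,\ZZ)\to\Lambda$ is the monodromy of the connected \'etale covering $Z\to C$. This map is surjective, and its kernel is the image of $H_1(Z,\ZZ)$.
\end{proof}

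\begin{lem}\label{GammaZ}
One has $\Gamma=2\Lambda_Z$.
\end{lem}

\begin{proof}
The lattice $\Lambda_Z$ is generated by the classes $\gamma\otimes e_1$ with $\gamma\in\Ker(\Pi\to S_d)$. Since $2e_1$ is a difference of two elements of $\Sigma$, we have $2\Lambda_Z\subset\Gamma$.

Conversely, let $\gamma\in\Pi$ fix $\sigma\in\Sigma$ and let $w\in S_d$ be its image. As $\Gamma\subset2\Lambda$, we may write $\gamma\otimes\sigma=2x$ with $x\in\Lambda$. We have to prove that $\psi(x)=0$.

We claim that $\langle w\rangle$ acts freely on $S_d/D$. If not, since $D$ is a $2$-group, some power of $w$ is conjugate to an involution of $D$. All involutions of $D$ are products of $d/2$ disjoint transpositions, so they are conjugate in $S_d$. Hence this power of $w$ is conjugate to an element of $D\setminus T$. It then sends some $e_i$ to $-e_i$ and cannot fix $\sigma$. This proves the claim.

The preimage of the loop $\gamma$ in $C'$ is a union of loops $\ell_c$, one for each cycle $c$ of $w$ on $S_d/D$. By the claim each $\ell_c$ lifts to a closed loop in $Z$. So it defines, up to sign, a class in $\Lambda_Z$, and $2x=\sum_c\pm\ell_c$.

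The group $F$ acts freely on $S_d/D$ and commutes with $w$. Therefore it permutes the cycles $c$, with cyclic stabilizers. As $F$ is a noncyclic $2$-group, all its orbits have even cardinality. On each orbit $h_*\ell_c$ is constant up to sign. It follows that $2h_*x\in2h_*\Lambda_Z$. Since $\Lambda'$ is torsion free, $h_*x\in h_*\Lambda_Z$. So $\psi(x)=0$ by Lemma~\ref{psi}.
\end{proof}

\begin{proof}[Proof of Theorem 3]
By Proposition~\ref{lattices} and the two lemmas, $\Ker\mu$ is dual to $2\Lambda/2\Lambda_Z\cong T$. The last assertion of the theorem was noted in \S\ref{constr}. It remains to find the type of $\Lambda_Z$, which we do over $\ZZ_2$.

Since $\Lambda'$ is unimodular, the $i$-th component of $\psi$ is $E(z_i,\cdot)\bmod a_i$ for some $z_i\in h^*\Lambda'$. All products $E(z_i,z_l)$ are divisible by $\deg h=|F|$. The $z_i$ are independent modulo $2$, because $\psi$ is surjective.

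We make them pairwise orthogonal. For $l=2,\dots,k$ in turn, choose $y_1,\dots,y_{l-1}\in\Lambda$ with $E(z_{i'},y_i)=\delta_{i'i}$ for $i,i'<l$, and replace $z_l$ by $z_l-\sum_{i<l}E(z_i,z_l)y_i$. This does not change $z_l$ modulo $|F|$, so it does not change $\psi$.

The $z_i$ now lie in distinct pairs of a symplectic basis of $\Lambda$. Hence $\Lambda_Z=\Ker\psi$ has entries $a_1,\dots,a_k$, and its other entries equal $1$. So $\Gamma$ has entries $4a_1,\dots,4a_k$, and its other entries equal $4$. Proposition~\ref{lattices} gives the stated type of $P$.
\end{proof}

\end{document}
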